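\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\OGP}{\textsc{Outer $k$-Gap-Planarity}}
\newcommand{\MCC}{\textsc{Multicolored Clique}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\defproblem}[3]{\begin{center}\fbox{%
\begin{tabular}{@{}lp{0.78\textwidth}@{}}
\textbf{Problem:} & #1\\ \textbf{Input:} & #2\\ \textbf{Question:} & #3
\end{tabular}}\end{center}}

\title{Recognizing Outer $k$-Gap-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is \emph{$k$-gap-planar} if each crossing can be assigned to one of its two edges so that no edge receives more than $k$ crossings. Bae et al.\ [Theor.\ Comput.\ Sci.\ 2018] introduced this notion and proved that recognizing 1-gap-planar graphs is \NP-complete. They asked whether the problem can be solved in polynomial time if all vertices must lie on the outer face. Graphs with a $k$-gap-planar drawing of this kind are called \emph{outer $k$-gap-planar}.

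We answer their question affirmatively, and we determine the complexity of the recognition problem for every other fixed~$k$. For every $k\ge1$, outer $k$-gap-planar graphs with $n$ vertices can be recognized in time $n^{O(k\log n)}$. For every fixed $k\ge2$, this is optimal up to the constant in the exponent: there is no $n^{o(\log n)}$-time algorithm unless the Exponential-Time Hypothesis fails, even for graphs of bounded degree. Under this hypothesis, the problem is therefore neither polynomial-time solvable nor \NP-hard for any fixed $k\ge2$.
\end{abstract}

\section{Introduction}

A common way to make a crossing in a graph drawing easier to read is \emph{edge casing}: one of the two edges is interrupted by a small gap, and the other one passes through it. Only the interrupted edge becomes harder to follow, so it is natural to limit the number of gaps per edge. For a given drawing, the maximum number of gaps on an edge can be minimized in polynomial time~\cite{EKMS}. Bae et al.~\cite{Bae} studied the graphs that have \emph{some} drawing with at most $k$ gaps per edge and called them \emph{$k$-gap-planar}. These graphs form one of the standard beyond-planar classes; see the survey~\cite{DLM}. They include the $2k$-planar graphs, which can be drawn with at most $2k$ crossings per edge, and they have $O(\sqrt k\,n)$ edges~\cite{Bae}. Bae et al.\ showed that recognizing 1-gap-planar graphs is \NP-complete, even if the rotation system is prescribed. They left open whether there is a polynomial-time algorithm for drawings with all vertices on the outer face. To the best of our knowledge, the complexity of recognizing these \emph{outer $k$-gap-planar} graphs has not been determined for any $k\ge1$.

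The corresponding question for $k$-planar graphs is well understood. Outer 1-planarity can be tested in linear time~\cite{Auer,Hong}. For every fixed~$k$, Chaplick, Kryven, Liotta, L\"offler, and Wolff~\cite{Chaplick} gave a quasi-polynomial algorithm for outer $k$-planarity. Kobayashi, Okada, and Wolff~\cite{KOW} improved the running time to $2^{O(k\log k)}n^{3k+O(1)}$ and proved \textsf{XNLP}-hardness with respect to~$k$. Their algorithm rests on a result of Firman, Gutowski, Kryven, Okada, and Wolff~\cite{Firman}: the polygon spanned by an outer $k$-planar drawing has a triangulation in which each diagonal meets at most $k$ edges.

Gap-planar drawings behave differently, since already for $k=1$ an edge may be crossed arbitrarily often. Hickingbotham, Illingworth, Mohar, and Wood~\cite{HIMW} constructed outer 2-gap-planar graphs with arbitrarily large clique minors. They also showed that a graph has treewidth $O(t)$ if it has a circular drawing whose crossing graph has no $K_t$-minor. An, Oh, and Xue~\cite{AOX} proved that outerstring graphs of arboricity~$a$ have treewidth $O(a\log n)$. Together, these results bound the treewidth of outer $k$-gap-planar graphs by $O(k\log n)$, and by a constant if $k=1$. Small treewidth alone does not yield a recognition algorithm, because we have to find a cyclic order of the vertices.

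\paragraph{Complexity assumptions.}
We use two standard facts; see~\cite{Cygan} for background. First, under the Exponential-Time Hypothesis (ETH), \textsc{3-Coloring} cannot be solved in time $2^{o(\nu)}$ on graphs with $\nu$ vertices~\cite{IPZ}. Second, \MCC{} is \textsf{W}[1]-hard with respect to~$p$. In this problem, we are given a graph whose vertex set is partitioned into $V_1,\dots,V_p$, and we look for a clique with one vertex in each part.

\paragraph{Our contribution.}
We show that outer 1-gap-planar graphs can be recognized in polynomial time, which answers the question of Bae et al. For arbitrary~$k$, the same algorithm runs in time $n^{O(k\log n)}$; see Section~\ref{sec:alg}.

Our main result is that the logarithm in the exponent cannot be avoided, in contrast to the case of outer $k$-planarity. For \emph{every fixed} $k\ge2$, there is no $n^{o(\log n)}$-time algorithm unless ETH fails, and no polynomial-time algorithm unless $\textsf{FPT}=\textsf{W}[1]$; see Section~\ref{sec:lb}. Outer 0-gap-planar graphs are just the outerplanar graphs. Thus, under ETH, the problem is polynomial-time solvable for $k\le1$, whereas for every fixed $k\ge2$ it has complexity $n^{\Theta(\log n)}$ and is \NP-intermediate. Section~\ref{sec:open} lists some remaining questions.

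\section{Preliminaries}\label{sec:prelim}

All graphs are simple, logarithms are binary, and $[\ell]=\{1,\dots,\ell\}$. A \emph{circular drawing} of a graph $G$ is a cyclic order of $V(G)$. We picture the vertices on a circle and the edges as chords. Two distinct vertices $u$ and $v$ split the remaining vertices into two possibly empty \emph{sides} of $\{u,v\}$. If one side is empty, then $u$ and $v$ are \emph{consecutive}. A pair of vertices, in particular an edge, \emph{pierces} $\{u,v\}$ if it has one vertex on each side. A \emph{crossing} is a pair of edges that pierce each other.

An \emph{assignment} maps each crossing to one of its two edges; we say that this edge \emph{pays} for the crossing. A circular drawing is \emph{$k$-gap-planar} if it has an assignment in which every edge pays for at most $k$ crossings. A graph with such a drawing is \emph{outer $k$-gap-planar}. Allowing curved edges does not enlarge this class. Indeed, a drawing with all vertices on the outer face is enclosed by a simple closed curve through the vertices, and two edges whose ends alternate along this curve must cross.

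In a $k$-gap-planar drawing, every edge set $F$ satisfies
\begin{equation}\label{eq:count}
  \text{the number of crossings between edges of $F$ is at most } k|F|.
\end{equation}
We call $F$ \emph{tight} if equality holds. An edge outside a tight set $F$ must pay for all its crossings with~$F$. We will use two crossing patterns: $2k+1$ pairwise crossing edges, and $2k$ edges each of which crosses each of $2k$ other edges. The graphs $K_{2k+1}$ and $K_{2k,2k}$ are $2k$-regular, so Eulerian orientations give assignments for both patterns in which every edge pays exactly $k$ times. In particular, both patterns are tight.

\begin{observation}\label{obs:blocks}
A graph is outer $k$-gap-planar if and only if all its biconnected components are.
\end{observation}
\begin{proof}
The class is closed under taking subgraphs. Conversely, let $(v,\sigma)$ and $(v,\sigma')$ be circular drawings of two graphs that share only the vertex~$v$. In the drawing $(v,\sigma,\sigma')$, no edge of the first graph crosses an edge of the second. Drawings of disjoint graphs can simply be concatenated.
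\end{proof}

\section{Recognizing Outer $k$-Gap-Planar Graphs -- The Algorithm}\label{sec:alg}

This section gives an algorithm for the following problem.

\defproblem{\OGP}{A graph $G$ with $n$ vertices and an integer $k\ge1$.}{Is there a $k$-gap-planar circular drawing of $G$?}

\begin{theorem}\label{thm:alg}
\OGP{} can be solved in time $O(n^{12})$ if $k=1$, and in time $n^{O(k\log n)}$ in general.
\end{theorem}

By Observation~\ref{obs:blocks}, we may assume that $G$ is biconnected and $n\ge3$. Let $m=|E(G)|$. We also assume $k\le m$, as otherwise every drawing is $k$-gap-planar.

\subsection{Triangulations with Few Piercing Edges}

Given a circular drawing, place the vertices on the circle so that no three edges cross in one point. The edges cut the open disk into convex \emph{cells}. The \emph{depth} of the drawing is the least $d$ such that, for every point $x$ in a cell, the segment from $x$ to some vertex crosses at most $d$ edges. A closely related parameter was used in~\cite{HIMW}, from where we also take the idea of viewing edges as arcs seen from~$x$. A bound of $O(k\log n)$ on the depth can be extracted from \cite{AOX,HIMW}. We give a short direct proof with explicit constants.

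\begin{lemma}\label{lem:depth}
A $k$-gap-planar circular drawing of $G$ has depth at most $(2k-1)\log m$. If $k=1$, it has depth at most~$1$.
\end{lemma}
\begin{proof}
Let the depth be $d\ge1$, and let $x$ be a point whose segment to every vertex crosses at least $d$ edges. For an edge $e$, let $I_e$ be the open arc of the circle that $e$ separates from~$x$. Every such arc is seen from $x$ under an angle less than~$\pi$, and every vertex lies in at least $d$ of these arcs. The \emph{rank} of $e$ is the number of edges $f$ with $I_f\supsetneq I_e$. Let $F_i$ be the set of edges of rank less than~$i$.

Sort the arcs that contain a vertex $v$ by non-increasing length. The $j$th arc belongs to an edge of rank less than~$j$, because every arc that properly contains it appears earlier in the list. Hence, for $j\le d$, at least $j$ edges $f\in F_j$ satisfy $v\in I_f$. In particular, $F_1\ne\emptyset$.

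Let $e=\{a,b\}$ and $a\in I_f$. If $b$ lies in the closure of $I_f$, then $I_f\supsetneq I_e$ by the bound on the angles. Otherwise, $f$ crosses~$e$. We apply this to both ends of~$e$, and note that no crossing edge is found at both ends. For $1\le i\le j\le d$, we obtain:
\begin{equation}\label{eq:grow}
\text{every edge of $F_i$ crosses at least $2(j-i+1)$ edges of $F_j$.}
\end{equation}

Suppose that $k=1$ and $d\ge2$. Then every edge of $F_2$ crosses at least two edges of $F_2$, and the edges of $F_1$ cross at least four. So $F_2$ has more than $|F_2|$ crossings, contradicting~\eqref{eq:count}.

For arbitrary $k$, let $j=i+2k-1\le d$. By~\eqref{eq:grow}, $F_j$ has at least $2k|F_i|$ crossings, so $|F_j|\ge2|F_i|$ by~\eqref{eq:count}. Moreover, \eqref{eq:grow} gives $|F_1|\ge2$. Starting from $i=1$, we can double $\lceil d/(2k-1)\rceil-1$ times. Therefore $m\ge2^{d/(2k-1)}$.
\end{proof}

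The next lemma is a counterpart of the triangulation lemma of Firman et al.~\cite{Firman} that needs no bound on the number of crossings per edge. Its proof uses a breadth-first search, as in the classical treewidth bound for planar graphs of small radius~\cite{RS}.

\begin{lemma}\label{lem:links}
For every circular drawing of $G$ with depth $d$, there is a set of vertex pairs, called \emph{links}, with the following properties.
\begin{itemize}
\item[(T1)] Any two consecutive vertices form a link.
\item[(T2)] If $R$ is a non-empty side of a link $\{u,v\}$, then $R$ contains a vertex $x$ such that $\{u,x\}$ and $\{x,v\}$ are links.
\item[(T3)] Every link is pierced by at most $2d+2$ edges.
\end{itemize}
\end{lemma}
\begin{proof}
We draw a plane graph $Q$ in the closed disk. Its nodes are the vertices of $G$ and one point in each cell. We join consecutive vertices along the circle, we join each cell to the vertices on its boundary, and we join two cells if their boundaries share a piece of an edge. Each crossing of $G$ is surrounded by a quadrilateral face of~$Q$. Every other inner face is a triangle, formed by one vertex and two cells or by two consecutive vertices and one cell.

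By the definition of depth, every cell has distance at most $d+1$ from $V(G)$ in~$Q$. A breadth-first search from $V(G)$ partitions the nodes into trees, one rooted at each vertex of~$G$. The tree path from a cell to its root crosses at most $d$ edges of~$G$, since its last edge crosses none. Now add a diagonal to every quadrilateral face around a crossing, drawn so that it crosses two edges of~$G$. Declare $\{u,v\}$ to be a link if some edge of the resulting triangulation joins the trees of $u$ and~$v$.

Property (T1) is immediate. For every link $\{u,v\}$, there is a $u$--$v$ path that uses only nodes of these two trees and crosses at most $2d+2$ edges of~$G$. This path must cross each edge that pierces $\{u,v\}$, which proves (T3). Furthermore, no link pierces another link, as otherwise two disjoint paths in the disk would join alternating points of the circle.

For (T2), give $u$ color~1, the vertices in $R$ color~2, and all other vertices color~3. Give each cell the color of its root. The outer cycle consists of three monochromatic paths, so Sperner's lemma yields an inner triangle with all three colors. The roots of its nodes are $u$, a vertex $x\in R$, and a vertex $y\notin R\cup\{u\}$, and any two of them form a link. Since $\{x,y\}$ does not pierce $\{u,v\}$, we have $y=v$.
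\end{proof}

Set $w=4$ if $k=1$, and $w=\lceil4k\log m\rceil$ otherwise. By Lemmas~\ref{lem:depth} and~\ref{lem:links}, each link of a $k$-gap-planar drawing is pierced by at most $w$ edges.

\begin{lemma}\label{lem:components}
If $\{u,v\}$ is a link of a $k$-gap-planar circular drawing of $G$, then $G-\{u,v\}$ has at most $5w+2$ components.
\end{lemma}
\begin{proof}
As $G$ is biconnected, we can choose, for each component, a $u$--$v$ path whose interior is non-empty and lies in this component. These paths share no edges and no inner vertices. At most $w$ of them contain an edge that pierces $\{u,v\}$. Each of the others has its interior on one side.

Consider a non-empty side $R$ and the vertex $x\in R$ from (T2). At most one path contains~$x$. Let $P$ be a path with interior in $R\setminus\{x\}$. If $P$ has an inner vertex between $u$ and $x$, then it pierces $\{u,x\}$ on its way from this vertex to~$v$. Otherwise, its first edge pierces $\{x,v\}$. So each side accounts for at most $2w+1$ paths.
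\end{proof}

\subsection{The Dynamic Program}

We follow the scheme that Kobayashi, Okada, and Wolff~\cite{KOW} used for outer $k$-planarity. It splits a subproblem at the apex of a triangle and, using an idea of Saxe~\cite{Saxe}, describes a side of a link by its piercing edges and a set of components. Our table entries also have to record who pays for the crossings.

Let $u\ne v$ be vertices, let $R\subseteq V(G)\setminus\{u,v\}$, and let $L=V(G)\setminus(R\cup\{u,v\})$. Let $C$ be the set of edges between $R$ and~$L$. An edge is \emph{inner} if it has an end in $R$ and is not in~$C$. A \emph{state} is a tuple $(u,v,R,\tau,\chi)$ such that
\begin{itemize}
\item $G-\{u,v\}$ has at most $5w+2$ components and $|C|\le w$,
\item $\tau$ is a linear order of those vertices of $R$ that are incident to $C$, and
\item $\chi$ is a function from $C$ to $\{0,\dots,k\}$. We set $\chi(e)=0$ for $e\notin C$.
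\end{itemize}
For a linear order $\sigma$ of $R$, consider a circular drawing of the form $(u,\sigma,v,\dots)$, and let $X(\sigma)$ be the set of crossings that involve an inner edge. This set does not depend on the order of~$L$. An edge that crosses an inner edge has an end in~$R$, so only inner edges and edges of $C$ occur in $X(\sigma)$. The state is \emph{realizable} if, for some $\sigma$ that extends $\tau$, there is an assignment of $X(\sigma)$ in which every inner edge pays at most $k$ times and every $e\in C$ pays at most $\chi(e)$ times.

Consider two further states $(u,x,R_1,\tau_1,\chi_1)$ and $(x,v,R_2,\tau_2,\chi_2)$ such that $R$ is the disjoint union of $R_1$, $\{x\}$, and~$R_2$. Let $Z$ be the set of edges that have an end in $R$ and are inner for neither of these two states. Then $C\subseteq Z$, and each end in $R_i$ of an edge of $Z$ occurs in~$\tau_i$. Hence the sequence $(u,\tau_1,x,\tau_2,v)$ determines the set $X_0$ of crossings between two edges of $Z$ that are not both in~$C$. No inner edge of the first of the two states crosses an inner edge of the second. Consequently, whenever $\sigma_i$ extends $\tau_i$ for $i\in[2]$,
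\begin{equation}\label{eq:split}
X(\sigma_1,x,\sigma_2)\ \text{ is the disjoint union of }\ X(\sigma_1),\ X(\sigma_2),\ \text{and}\ X_0.
\end{equation}
We say that the two states \emph{yield} $(u,v,R,\tau,\chi)$ if $\tau$ is a subsequence of $(\tau_1,x,\tau_2)$ and $X_0$ has an assignment in which
\begin{itemize}
\item every $e\in C$ pays at most $\chi(e)-\chi_1(e)-\chi_2(e)$ times, and
\item every $e\in Z\setminus C$ pays at most $k-\chi_1(e)-\chi_2(e)$ times.
\end{itemize}
In particular, these bounds must be non-negative. The existence of such an assignment is a bipartite matching problem.

The algorithm marks all states with $R=\emptyset$. Then, in order of increasing $|R|$, it marks every state that is yielded by two marked states. It accepts if it marks a state with $R=V(G)\setminus\{u,v\}$.

\begin{lemma}\label{lem:dp}
The algorithm accepts if and only if $G$ is outer $k$-gap-planar.
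\end{lemma}
\begin{proof}
Every marked state is realizable. This is trivial for $R=\emptyset$. Otherwise, we concatenate the orders that realize the two smaller states and combine the three assignments according to~\eqref{eq:split}. An inner edge of a smaller state occurs in only one of the three sets, and the edges of $Z$ respect their bounds by the definition above. If $R=V(G)\setminus\{u,v\}$, then every edge other than $\{u,v\}$ is inner, and $\{u,v\}$ is not pierced. So $G$ is outer $k$-gap-planar if the algorithm accepts.

Conversely, fix a $k$-gap-planar drawing $(v_1,\dots,v_n)$ with a suitable assignment and with links as in Lemma~\ref{lem:links}. For a link $\{v_i,v_j\}$ with $i<j$, let $R=\{v_{i+1},\dots,v_{j-1}\}$, take $\tau$ from the drawing, and let $\chi(e)$ be the number of crossings with inner edges for which $e\in C$ pays. By (T3) and Lemma~\ref{lem:components}, $(v_i,v_j,R,\tau,\chi)$ is a state. If $R\ne\emptyset$, then by~\eqref{eq:split} it is yielded by the states of the two links from (T2). By induction, all these states are marked. By (T1), this includes the state of $\{v_1,v_n\}$.
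\end{proof}

It remains to bound the running time. For fixed $u$ and $v$, there are at most $(m+1)^w$ choices for~$C$. Removing $C$ from $G-\{u,v\}$ leaves at most $6w+2$ components, and $R$ is a union of some of them. So we can list the at most $(m+1)^w\,2^{6w+2}\,w!\,(k+1)^w=n^{O(w)}$ states for $u$ and~$v$. Testing all triples of states takes time $n^{O(w)}=n^{O(k\log n)}$.

For $k=1$, we first reject if $m>5n-10$, since no 1-gap-planar graph has that many edges~\cite{Bae}. Then there are $O(n^4)$ states for each pair $u,v$, and hence $O(n^{3+8})$ pairs of states to combine. Each pair yields $O(1)$ states, which we can compute and look up in a trie in $O(n)$ time. This proves Theorem~\ref{thm:alg}.

\section{Recognizing Outer $k$-Gap-Planar Graphs -- The Lower Bound}\label{sec:lb}

We now show that quasi-polynomial time is necessary as soon as $k\ge2$.

\begin{theorem}\label{thm:lb}
Fix $k\ge2$. Given an instance of \MCC{} with $n$ vertices and $p$ parts, we can construct in time $2^{O(p)}n^{O(1)}$ a graph of maximum degree at most $10k+3$ that is outer $k$-gap-planar if and only if the instance has a multicolored clique.
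\end{theorem}

\begin{corollary}\label{cor:lb}
Fix $k\ge2$. \OGP{} has no polynomial-time algorithm unless $\mathsf{FPT}=\mathsf{W}[1]$. Under ETH, it has no $n^{o(\log n)}$-time algorithm, and it is \NP-intermediate.
\end{corollary}
\begin{proof}
The first statement is immediate from Theorem~\ref{thm:lb}. For the second, take an instance of \textsc{3-Coloring} with $\nu$ vertices and split its vertices into $p=\lceil\sqrt\nu\rceil$ groups of size at most~$p$. Let $V_i$ be the set of proper 3-colorings of group~$i$, and join two colorings of different groups if their union is proper. This is an equivalent instance of \MCC{} with at most $p3^p$ vertices. Theorem~\ref{thm:lb} turns it into a graph with $n=2^{O(\sqrt\nu)}$ vertices, and then $n^{o(\log n)}=2^{o(\nu)}$.

The problem clearly belongs to \NP. If it were \NP-hard, Theorem~\ref{thm:alg} would solve \textsc{3-Coloring} in quasi-polynomial time, contrary to ETH.
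\end{proof}

In Section~\ref{sub:gadgets}, we build gadgets that force vertices to be consecutive and that lower the number of crossings an edge can pay for. They lead to an auxiliary problem that does not depend on~$k$. In Sections~\ref{sub:construction} and~\ref{sub:sound}, we reduce \MCC{} to this problem.

\subsection{Rigid Bars and Edge Capacities}\label{sub:gadgets}

A \emph{bundle} between two vertices $u$ and $v$ consists of $3k$ new vertices, each adjacent to exactly $u$ and~$v$. Such parallel paths are a common device in hardness proofs for beyond-planar graphs; see, for example,~\cite{GB}. In a circular drawing they cross each other, so their number has to be chosen with care.

\begin{lemma}\label{lem:bundle}
(a) The drawing $(u,x_1,\dots,x_{3k},v)$ of a bundle is $k$-gap-planar.
(b) In a $k$-gap-planar circular drawing of a graph with a bundle between $u$ and $v$, at most $2k$ edges pierce $\{u,v\}$.
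\end{lemma}
\begin{proof}
(a) The edges $\{u,x_i\}$ and $\{x_j,v\}$ cross if and only if $j<i$. The edges $\{u,x_i\}$ with $i\le k$ and $\{x_j,v\}$ with $j>2k$ have fewer than $k$ crossings each, so they can pay for all crossings that involve them. The remaining crossings, among the other $4k$ edges, form a subpattern of $K_{2k,2k}$.

(b) Suppose that $2k+1$ edges pierce $\{u,v\}$. None of them is incident to a vertex of the bundle, so each of them crosses each of the $3k$ paths. In addition, two paths cross if their middle vertices are on the same side. If $s$ middle vertices are on one side, this gives $\binom s2+\binom{3k-s}2\ge\frac94k^2-\frac32k$ further crossings. Altogether, these $8k+1$ edges have at least
\[
3k(2k+1)+\tfrac94k^2-\tfrac32k=\tfrac{33}4k^2+\tfrac32k>k(8k+1)
\]
crossings, contradicting~\eqref{eq:count}.
\end{proof}

A \emph{wall} between $u$ and $v$ has \emph{hubs} $h_0=u,h_1,\dots,h_{4k},h_{4k+1}=v$, where $h_1,\dots,h_{4k}$ are new. It consists of a bundle between $h_i$ and $h_{i+1}$ for $0\le i\le4k$, the edge $\{u,v\}$, and $4k$ \emph{braces}: the edges $\{h_i,v\}$ for $1\le i\le 2k$ and the edges $\{u,h_i\}$ for $2k<i\le4k$. Only $u$ and $v$ may have neighbors outside the wall.

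\begin{lemma}\label{lem:wall}
(a) A wall between $u$ and $v$ has a $k$-gap-planar drawing of the form $(u,\dots,v)$.
(b) In a $k$-gap-planar circular drawing of a graph that contains the wall, no edge with both ends outside the wall pierces $\{u,v\}$.
\end{lemma}
\begin{proof}
(a) List the hubs in order, and place each bundle between its two hubs. The edges of a bundle cross only each other, so Lemma~\ref{lem:bundle}(a) applies. The braces form the pattern $K_{2k,2k}$, and $\{u,v\}$ is not crossed.

(b) Fix $i$ with $0\le i\le4k$. We claim that all hubs other than $h_i$ and $h_{i+1}$ are on the same side of $\{h_i,h_{i+1}\}$. If two of them that share a bundle were on different sides, then $3k$ edges would pierce $\{h_i,h_{i+1}\}$, which Lemma~\ref{lem:bundle}(b) excludes. So each of the sets $\{h_0,\dots,h_{i-1}\}$ and $\{h_{i+2},\dots,h_{4k+1}\}$ is contained in one side. If both sets are non-empty, they are joined by $\{u,v\}$ and by at least $2k$ braces: all braces at $u$ if $i<2k$, all braces at $v$ if $i>2k$, and $4k-2$ braces if $i=2k$. The claim follows, again by Lemma~\ref{lem:bundle}(b).

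Thus, up to reflection, the hubs appear in the cyclic order $(h_0,\dots,h_{4k+1})$, and the set of braces is tight. Suppose that an edge $e$ with both ends outside the wall pierces $\{u,v\}$. One end of $e$ lies between $h_i$ and $h_{i+1}$ for some $i$, and the other end lies on the side of $\{u,v\}$ without hubs. If $i\le2k$, then $e$ crosses all braces at~$u$; otherwise it crosses all braces at~$v$. So $e$ pays at least $2k$ times, a contradiction.
\end{proof}

\begin{lemma}\label{lem:consecutive}
Let $H$ be a biconnected graph with at least three vertices, and let $U\subseteq E(H)$. Obtain $G$ from $H$ by replacing each edge $\{u,v\}\in U$ with a new vertex $y$, a wall between $u$ and~$y$, and a wall between $y$ and~$v$. Then $G$ is outer $k$-gap-planar if and only if $H$ has a $k$-gap-planar circular drawing in which every edge of $U$ joins consecutive vertices.
\end{lemma}
\begin{proof}
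Given such a drawing of $H$, insert the two walls of each edge of $U$ between its ends, drawn as in Lemma~\ref{lem:wall}(a). The edges of a wall then cross no edges outside this wall.

Conversely, take a $k$-gap-planar drawing of $G$, and let $\{u,v\}\in U$ have the new vertex~$y$. As $H-u$ is connected, any two vertices of $V(H)\setminus\{u\}$ are joined by a path of $G$ that avoids the wall between $u$ and~$y$. By Lemma~\ref{lem:wall}(b), they are on the same side of $\{u,y\}$. So $u$ and $y$ are consecutive in the restriction of the cyclic order to $V(H)\cup\{y\}$. The same holds for $v$ and~$y$. Hence $u$ and $v$ are consecutive in the restriction to $V(H)$. In this drawing of $H$, the edges of $U$ are not crossed, and the other edges inherit the assignment from~$G$.
\end{proof}

A \emph{wiring} consists of disjoint sequences of at least two vertices each, called \emph{bars}, and a matching whose edges, called \emph{wires}, join vertices of different bars. Each wire $e$ has a \emph{capacity} $c(e)\in\{0,1,2\}$. The \emph{graph} of the wiring consists of the wires and the \emph{bar edges}, which join successive vertices of a bar. We require this graph to be biconnected. A \emph{layout} is a cyclic order of all vertices in which each bar appears contiguously, in the given or in the reverse order.

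\defproblem{\textsc{Wiring Layout}}{A wiring $W$.}{Does $W$ have a \emph{feasible} layout, that is, a layout with an assignment of the crossings between wires in which each wire $e$ pays at most $c(e)$ times?}

\begin{lemma}\label{lem:wiring}
For every fixed $k\ge2$, \textsc{Wiring Layout} reduces in polynomial time to \OGP{} on graphs of maximum degree at most $10k+3$.
\end{lemma}
\begin{proof}
For each wire $e$ with $r=k-c(e)\ge1$, choose an end $x$ of $e$, replace $x$ in its bar by
\[
(a_1,\dots,a_r,\;x,\;a_{r+1},\dots,a_{2k+1},\;b_1,\dots,b_{2k+1}),
\]
and add the edges $\{a_i,b_i\}$ for $i\in[2k+1]$. Together with its bar edges, this sequence induces a biconnected graph, and the edges formerly at $x$ now end at distinct vertices of it. So the graph $H$ that results from all replacements is biconnected.

Consider a layout of the extended bars. The $2k+1$ edges added for $e$ cross pairwise, exactly $r$ of them cross~$e$, and they cross nothing else. They can pay for their mutual crossings, but they form a tight set. Thus $e$ must pay for these $r$ crossings, and it can pay for $c(e)$ more. Therefore $W$ has a feasible layout if and only if $H$ has a $k$-gap-planar drawing in which all bar edges join consecutive vertices.

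Now apply Lemma~\ref{lem:consecutive} with $U$ being the set of bar edges. In a wall, the two ends have degree $5k+1$, and the other vertices have degree at most $6k+1$. Each vertex is an end of at most two walls and has at most one edge outside of walls. This gives the degree bound.
\end{proof}

\subsection{The Construction}\label{sub:construction}

Let $(\Gamma,V_1,\dots,V_p)$ be an instance of \MCC{} with $V(\Gamma)=[n]$. By adding a universal vertex as a new part, we may assume that $p\ge2$ and $V_1=\{v_1\}$.

Our wiring has $p$ long paths, called tapes, that must run past a row of posts. Each tape is slightly longer than necessary, and the distance by which it is shifted encodes a vertex of~$\Gamma$. Encoding choices by shifted threads, and repeating a test until some copy of it is undisturbed, are ideas known from hardness proofs for \textsc{Bandwidth} and related problems~\cite{BFH,BGNS}. To let $p$ tapes run side by side although capacities are at most~2, we double the length from one tape to the next, as in the nested paths of Hickingbotham et al.~\cite{HIMW}. The main task will be to prove that every feasible layout follows this nested pattern almost everywhere.

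Let $\lambda(a)=2na^2+a$ for $a\in[n]$. These numbers form a Sidon set (compare~\cite{ET}): for $a\ne b$, the difference $\lambda(a)-\lambda(b)$ determines $a$ and~$b$. Indeed, its residue modulo $2n$ determines $a-b$, and then the difference determines $a+b$. For $1\le i<j\le p$, let
\[
A_{ij}=\{\lambda(a)-\lambda(b) : a\in V_i,\ b\in V_j,\ \{a,b\}\in E(\Gamma)\}.
\]
We set
\[
S=3n^3,\qquad \Delta=7^p(3S+2),\qquad M=\Delta\tbinom p2,\qquad N=18\Delta(M+1),
\]
and $n_j=2^{j-1}(N+3S)$ for $j\ge1$. Note that $0\le\lambda(a)\le S<\Delta$. The wiring $W$ has the following parts.
\begin{itemize}
\item The \emph{top bar} is $(\alpha_p,\dots,\alpha_1,\ \rho_1,\rho'_1,\dots,\rho_{N-1},\rho'_{N-1},\ \omega_1,\dots,\omega_p)$.
\item For $c\in[N-1]$, the \emph{post} $z_c$ is a bar with two vertices. Two wires, called \emph{rungs}, join them to $\rho_c$ and $\rho'_c$, respectively. If $c$ is divisible by~3, the second rung has capacity~1 and the post is \emph{generous}. All other rungs have capacity~0.
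\item For $j\in[p]$, \emph{tape} $j$ has $n_j$ \emph{beads}, each of which is a bar with two vertices. For $t\in[n_j-1]$, \emph{hop}~$t$ is a wire from the second vertex of bead $t$ to the first vertex of bead $t+1$. Two \emph{end wires} of capacity~0 join $\alpha_j$ to the first vertex of bead~1 and $\omega_j$ to the second vertex of bead~$n_j$.
\end{itemize}
Each hop has capacity~2, except for the \emph{weak} hops, which have capacity~1. To define them, split $[M]$ into $\Delta$ \emph{rounds} of $\binom p2$ successive numbers. In each round, associate the numbers bijectively with the pairs $(i,j)$, $1\le i<j\le p$. We build sets $D_1,\dots,D_p$ as follows. If $q\in[M]$ is associated with $(i,j)$, then
\begin{itemize}
\item we put $6\Delta q$ into $D_i$, and
\item we put $6\Delta q-\delta$ into $D_j$ for every integer $\delta\notin A_{ij}$ with $|\delta|\le2\Delta$.
\end{itemize}
The weak hops of tape $j$ are those with number $2^{j-1}\cdot 3r$ for some $r\in D_j$. These hops exist because $0<3r<N$.

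Tape $p$ and the top bar form a cycle, to which the other tapes and the posts are attached as ears. So the graph of $W$ is biconnected. We can construct $W$ in time $2^{O(p)}n^{O(1)}$.

We call posts and beads \emph{objects}. Posts and rungs have \emph{level}~0, and the beads and wires of tape $j$ have level~$j$. In a layout, the objects fill the arc that the top bar leaves free. We regard this arc as a horizontal line whose left end is next to~$\alpha_p$. A hop \emph{covers} the objects strictly between its two beads. A hop $e$ crosses a wire $f$ of another level if and only if exactly one end of $f$ belongs to an object covered by~$e$. Two wires from the top bar to different objects cross if and only if the order of the objects disagrees with the order on the top bar.

\begin{lemma}\label{lem:complete}
If $\Gamma$ has a multicolored clique, then $W$ has a feasible layout.
\end{lemma}
\begin{proof}
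Let $\{v_1,\dots,v_p\}$ be a clique with $v_j\in V_j$, and let $s_j=\lambda(v_j)$. We arrange the objects at points of the real interval $(0,N)$, which we call \emph{sites}. The sites of level~0 are the integers, and we put $z_c$ at~$c$. The sites of level $j\ge1$ are the $2^{j-1}N$ odd multiples of $2^{-j}$. We distribute the beads of tape $j$ over these sites from left to right. The first site receives $1+2^{j-1}\cdot3s_j$ beads, the last site receives $1+2^{j-1}\cdot3(S-s_j)$ beads, and every other site receives one bead. Beads at the same site are placed next to each other in tape order, and all objects are oriented from left to right.

The first site of level $j$ is to the left of all sites of smaller level, and its last site is to the right of them. It follows that no two wires at the top bar cross, and that no end wire crosses a hop of smaller level. No tape crosses itself, and hops within a site are not crossed at all. So every crossing involves a hop between two sites and a wire of smaller level.

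A hop between two sites of level $j$ passes over exactly one site of smaller level, namely their midpoint. Exactly two wires leave this site, and they are the only wires of smaller level that the hop crosses. We let the hop pay for both crossings. This respects all capacities except those of the weak hops.

There are $2^{j-1}(c+3s_j)$ beads of tape $j$ to the left of~$z_c$. Hence the weak hop for $r\in D_j$ covers the generous post $z_{3y}$ with $y=r-s_j$. If $q$ is associated with $(i,j)$, it contributes the value $y=6\Delta q-s_i$ and the values $y=6\Delta q-\delta-s_j$ for certain $\delta\notin A_{ij}$. These are distinct since $s_i-s_j\in A_{ij}$. They all satisfy $|y-6\Delta q|<3\Delta$, so different numbers $q$ contribute different values. Thus each weak hop has its own generous post, whose second rung takes over one of the two crossings.
\end{proof}

\subsection{The Structure of Feasible Layouts}\label{sub:sound}

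For the converse, fix a feasible layout of~$W$. Wires of capacity~0 do not cross each other, and every post has a rung of capacity~0. So the posts appear in the order $z_1,\dots,z_{N-1}$, the first bead of each tape is to the left of $z_1$, and its last bead is to the right of~$z_{N-1}$. For $a\le b$, let $[z_a,z_b]$ denote the set of objects from $z_a$ to $z_b$, including both.

We define \emph{good} objects level by level. All posts are good. For $j\in[p]$, a \emph{$j$-slot} is the part of the line strictly between two successive good objects of level less than~$j$. A bead of tape $j$ is \emph{lone} if it lies in a $j$-slot that contains no other bead of tape~$j$. It is \emph{good} if it is lone and so are its neighbors on the tape. All other beads are \emph{bad}. By induction, all lone beads lie in $[z_1,z_{N-1}]$. Hence each tape starts to the left of all good objects and ends to the right of them.

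A hop of level $j$ is \emph{regular} if it covers exactly one good object of level less than~$j$. We call this object its \emph{pivot}. We will show that every tape $j$ has the following properties.
\begin{itemize}
\item[(P1)] Every $j$-slot contains a bead of tape $j$.
\item[(P2)] Let $b$ be a lone bead of tape $j$. All earlier beads of the tape are to the left of $b$, and all later ones are to the right. Both wires at $b$ are regular hops, and their pivots are the two objects that bound the $j$-slot of~$b$.
\end{itemize}
We first show that regular hops have almost no capacity to spare.

\begin{lemma}\label{lem:budget}
Let $j\in[p+1]$, and suppose that (P2) holds for all tapes of level less than~$j$. Let $F$ consist of the rungs of the posts in $[z_a,z_b]$ and the regular hops of level less than $j$ whose pivot is in $[z_a,z_b]$. Let $g$ be the number of generous posts in $[z_a,z_b]$. Then the following statements hold.
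\begin{itemize}
\item[(a)] $F$ contains both hops at each lone bead of level less than $j$ in $[z_a,z_b]$.
\item[(b)] $F$ contains at most $g$ weak hops.
\item[(c)] The wires of $F$ pay for at most $g$ crossings with wires outside $F$.
\end{itemize}
\end{lemma}
\begin{proof}
Since posts are good, the objects that bound the slot of a lone bead in $[z_a,z_b]$ also lie in $[z_a,z_b]$. So (a) follows from (P2).

Let $f\in F$ be a hop with pivot~$y$. We claim that $f$ crosses both wires at~$y$. This is clear if $y$ is a post. Otherwise, $y$ is a good bead. The pivot of a hop $f'$ at $y$ is a good object of even smaller level than~$y$. As $f$ is regular, it does not cover this pivot. Hence $f$ does not cover both ends of~$f'$, which proves the claim.

Both wires at $y$ belong to $F$ and have smaller level than~$f$. So if $F$ contains $h$ hops, there are at least $2h$ crossings within~$F$. The total capacity of $F$ is $2h+g$ minus the number of weak hops in~$F$. This implies (b) and~(c).
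\end{proof}

\begin{lemma}\label{lem:structure}
Every tape has properties (P1) and (P2).
\end{lemma}
\begin{proof}
We use induction on the level~$j$. It suffices to show that each hop of tape $j$ covers at most one good object of level less than~$j$. In that case, the tape cannot pass over a $j$-slot without visiting it, which gives (P1). If the tape visits a $j$-slot only once, then it stays to the left of the slot before the visit and to the right afterwards. This gives (P2).

So let $e$ be a hop of tape $j$, let $Y$ be the set of good objects of level less than $j$ that $e$ covers, and suppose that $|Y|\ge2$. The four rungs of two successive posts have total capacity at most~1. If $e$ covered both posts, it would have to pay at least three times. Hence $e$ covers at most one post. We can therefore choose $a\le b\le a+2$ such that $[z_a,z_b]$ contains all posts and all lone beads covered by~$e$. Let $F$ be as in Lemma~\ref{lem:budget}; here $g\le1$. We show that $e$ crosses four wires of~$F$. By Lemma~\ref{lem:budget}(c), $e$ then pays at least three times, a contradiction.

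We repeatedly use the following fact: if $e$ covers one end of a regular hop of level less than $j$ whose pivot is not in $Y$, then $e$ crosses this hop. Choose $y\in Y$ of minimum level, and then $y'\in Y\setminus\{y\}$ of minimum level. As $Y$ contains at most one post, $y'$ is a bead. By symmetry, assume that $y'$ is to the right of~$y$.
\begin{itemize}
\item Both wires at $y$ cross~$e$. Indeed, they are rungs, or they are hops whose pivots have smaller level than $y$ and thus are not in~$Y$.
\item The hop that leaves $y'$ to the right crosses~$e$. Its pivot has smaller level than $y'$ and is to the right of $y'$, so it differs from $y$ and is not in~$Y$.
\item If the hop that leaves $y'$ to the left crosses $e$, it is our fourth wire. Otherwise, $e$ covers its other bead $y''$ and its pivot. The pivot has smaller level than $y'$, so it is~$y$. Thus $y''$ is to the left of~$y$. Since $y'$ is good, $y''$ is lone. The hop that leaves $y''$ to the left has a pivot of smaller level than $y'$ that lies to the left of~$y$. This pivot is not in~$Y$, so this hop is our fourth wire.
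\end{itemize}
The four wires belong to $F$ by the definition of $F$ and Lemma~\ref{lem:budget}(a). They are distinct, because a wire that crosses $e$ has only one end covered by~$e$.
\end{proof}

Next we show that the number of bad beads does not depend on~$N$. It is important that this number grows only by a constant factor from one tape to the next.

\begin{lemma}\label{lem:bad}
There are fewer than $\Delta$ bad beads.
\end{lemma}
\begin{proof}
Let $n_j-\varepsilon_j$ be the number of $j$-slots. There are $N-2$ slots for $j=1$, so $\varepsilon_1=3S+2$. By (P1), we have $\varepsilon_j\ge0$, and at most $\varepsilon_j$ of the $j$-slots contain more than one bead of tape~$j$. So at most $2\varepsilon_j$ beads of tape $j$ are not lone, and at most $6\varepsilon_j$ are bad. Each good bead of tape $j$ splits a $j$-slot into two $(j+1)$-slots. For $j<p$, it follows that
\[
n_{j+1}-\varepsilon_{j+1}\ \ge\ (n_j-\varepsilon_j)+(n_j-6\varepsilon_j)\ =\ n_{j+1}-7\varepsilon_j .
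\]
Thus $\varepsilon_j\le7^{j-1}\varepsilon_1$, and the number of bad beads is at most $\sum_{j=1}^p6\cdot7^{j-1}\varepsilon_1<7^p\varepsilon_1=\Delta$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $W$ has a feasible layout, then $\Gamma$ has a multicolored clique.
\end{lemma}
\begin{proof}
The posts cut the line into $N$ \emph{bays}, numbered so that $z_c$ separates bay $c$ from bay $c+1$. A bay is \emph{clean} if it contains no bad bead. Bays $1$ and $N$ are not clean. A clean bay contains exactly $2^{j-1}$ beads of tape~$j$. Indeed, by induction on $j$, it contains $2^{j-1}-1$ beads of smaller level, and these cut it into $2^{j-1}$ many $j$-slots. Each of them contains a bead of tape $j$ by (P1), and this bead is lone.

For $q\in[M]$, let \emph{zone} $q$ consist of the bays $c$ with $18\Delta q-9\Delta<c\le18\Delta q+9\Delta$. The zones are disjoint, and the zones of one round form an interval of bays. There are $\Delta$ rounds. So, by Lemma~\ref{lem:bad}, some round has an interval $J$ that consists of clean bays only.

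Let $\beta_j(c)$ be the number of beads of tape $j$ to the left of~$z_c$. There is a real number $\theta_j$ such that
\[
\beta_j(c)=2^{j-1}(c+\theta_j)\qquad\text{for every post $z_c$ that bounds a bay of $J$.}
\]
At least $c-\Delta$ clean bays are to the left of such a post, so $\theta_j\ge-\Delta$. At least $N-c-\Delta$ clean bays are to its right, so $n_j-\beta_j(c)\ge2^{j-1}(N-c-\Delta)$. This gives $\theta_j\le3S+\Delta\le2\Delta$. Choose an integer $s_j$ with $|\theta_j-3s_j|\le3/2$. Then $|s_j|\le\Delta$.

We now locate the weak hops. By (P2), a bay $c\in J$ contains exactly the beads of tape $j$ with numbers $\beta_j(c-1)+1,\dots,\beta_j(c)$. Let $r\in D_j$ and $y=r-s_j$, and suppose that the bays $3y-1,\dots,3y+2$ belong to~$J$. Since $|(3r-\theta_j)-3y|\le3/2$, the bay $\lceil3r-\theta_j\rceil$ is one of these four, and it contains bead number $2^{j-1}\cdot3r$. This bead is lone. By (P2),
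\begin{equation}\label{eq:locate}
\text{the weak hop of tape $j$ for $r$ is regular, and its pivot is in $[z_{3y-2},z_{3y+2}]$.}
\end{equation}

We claim that $s_i-s_j\in A_{ij}$ for all $i<j$. Suppose that $\delta=s_i-s_j\notin A_{ij}$, and let $q$ be the number associated with $(i,j)$ in our round. As $|\delta|\le2\Delta$, we have $6\Delta q\in D_i$ and $6\Delta q-\delta\in D_j$. Both elements lead to the same value $y=6\Delta q-s_i$. Since $|3y-18\Delta q|\le3\Delta$, the bays $3y-1,\dots,3y+2$ lie in zone~$q$. By~\eqref{eq:locate}, two regular weak hops have their pivots in $[z_{3y-2},z_{3y+2}]$. But $z_{3y}$ is the only generous post there, which contradicts Lemma~\ref{lem:budget}(b), applied to all $p$ tapes.

Recall that $V_1=\{v_1\}$. By the claim, for each $j\ge2$ there is a neighbor $v_j\in V_j$ of $v_1$ with $s_1-s_j=\lambda(v_1)-\lambda(v_j)$. For $2\le i<j$, we get $\lambda(v_i)-\lambda(v_j)=s_i-s_j\in A_{ij}$. By the Sidon property, $\{v_i,v_j\}$ is an edge of~$\Gamma$. So $\{v_1,\dots,v_p\}$ is a multicolored clique.
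\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} show that $W$ has a feasible layout if and only if $\Gamma$ has a multicolored clique. Together with Lemma~\ref{lem:wiring}, this proves Theorem~\ref{thm:lb}.

\section{Open Problems}\label{sec:open}

Our results leave the following questions.
\begin{itemize}
\item We have not optimized the exponent for $k=1$. Can outer 1-gap-planar graphs be recognized in linear time?
\item Corollary~\ref{cor:lb} matches Theorem~\ref{thm:alg} for each fixed $k\ge2$. Must the exponent also grow linearly with~$k$?
\item Our reduction relies on exact capacities. Is there a function $f$ such that, for each fixed~$k$, an $f(k)$-gap-planar circular drawing of an outer $k$-gap-planar graph can be found in polynomial time?
\item Lemmas~\ref{lem:depth} and~\ref{lem:links} apply to circular drawings whose crossing graph is $k$-degenerate, but our gadgets do not. How hard is it to recognize the graphs that have such a drawing?
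\end{itemize}

\end{document}
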